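# A SHORT PROOF OF THE VISCOSITY CHARACTERIZATION FOR CONTROL PROBLEMS DRIVEN BY NORMAL MARTINGALES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buckdahn, Ma and Rainer studied control problems in which the controller selects the jump size of the driving normal martingale. They proved that the value function is the unique bounded continuous viscosity solution of a mixed partial differential/difference equation. We give a short, self-contained proof of this theorem. It rests on one observation: the sup-convolution of a subsolution is a subsolution, up to a quadratic error, of every equation obtained by freezing the coefficients, and can therefore be mollified. We use neither Ishii's lemma nor the theorems of Jensen and Alexandrov, and the Bellman principle is obtained as a corollary. The proof works in every dimension and does not require the nonzero jump sizes to be bounded away from zero.

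*AMS subject classifications.* Primary 93E20; secondary 49L25, 60G44.

*Key words and phrases.* Normal martingales, structure equation, HJB equation, viscosity solution, sup-convolution.

**1. Introduction.** This paper concerns the minimization of $E[g(Y_T)]$ for controlled systems

$$Y_s=y+\int_t^s b(Y_r,\pi_r,u_r)\,dr+\int_t^s\sigma(Y_{r-},\pi_r,u_r)\,dX_r,\qquad s\in[t,T],\tag{1.1}$$

in which the $d$-dimensional martingale $X$ solves the *structure equation*

$$[X^i]_s=s+\int_0^s u^i_r\,dX^i_r,\qquad [X^i,X^j]_s=0\quad(i\ne j).\tag{1.2}$$

The component $X^i$ diffuses while $u^i=0$ and has jumps of size $u^i$ otherwise. The Hamilton–Jacobi–Bellman (HJB) equation therefore contains both second derivatives and second-order differences.

The problem was introduced by Buckdahn, Ma and Rainer [7]. Their main result has two parts: the value function $V$ is a viscosity solution of the HJB equation ([7], Theorem 5.2), and it is the only bounded continuous one ([7], Theorem 6.2). The first part is derived from the continuity of $V$, the Bellman principle and an equivalence between two notions of solution. The second relies on Ishii's lemma. It is written for $d=1$, under the hypothesis, called (H3) there, that the nonzero values of $u$ stay away from $0$.

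General tools are available for both parts. The weak dynamic programming of Bouchard and Touzi [6] and the stochastic Perron method of Bayraktar and Sîrbu [4] lighten or remove the Bellman principle, but call on a separate comparison theorem. Comparison theorems for nonlocal equations are given by Jakobsen and Karlsen [14], Barles and Imbert [2], and Della Corte, Fuchs, Kraaij and Nendel [9]. They reach far beyond the present equation. Like Ishii's lemma [8], they depend on Jensen's lemma and on Alexandrov's theorem on the twice differentiability of convex functions.

Here both parts are deduced from one elementary statement: *every viscosity subsolution is a limit of smooth approximate subsolutions* (Theorem 4.5). Inserting these smooth functions in Itô's formula shows that every subsolution lies below $V$. It follows that $V$ is the largest subsolution, and then Perron's argument makes it a supersolution. Using the same smooth functions as test functions gives the comparison principle. We obtain the full result of [7], for all $d$ and without (H3). Beyond calculus, we use only standard stochastic analysis: Itô's formula and the $L^2$ theory of Lipschitz stochastic differential equations (see Protter [18]).

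Several of the ideas have a history. Lions [17] proved uniqueness for controlled diffusions by comparing solutions with the value function. Sup-convolutions were used for second-order equations by Jensen, Lions and Souganidis [15]. The closest predecessors of Theorem 4.5 are the regularizations of subsolutions of local equations by Ishii [13] and by Gomes, Mitake and Tran [11], and Krylov's method of shaking the coefficients [16] (see also [3]). Święch [19] and Bouchard and Nutz [5] derived dynamic programming from regularized solutions; in [5] comparison is an assumption. We also borrow a covering argument from [6] and the bump construction from Ishii [12]. Our contribution is the direct proof of Theorem 4.5, which compares a subsolution only with explicit smooth functions, and the reduction of the whole theorem to it.

Sections 2 and 3 set up the problem and contain the probabilistic facts we need. The smoothing theorem is proved in Section 4. Section 5 identifies $V$ as the largest subsolution and proves the supersolution property. Section 6 contains the comparison principle and the main theorem.

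**2. Preliminaries.** Fix $T>0$ and put $D=[0,T]\times\mathbb R^m$. For a symmetric matrix $A$ we write $A[\xi]=\xi\cdot A\xi$. The symbols $\nabla$ and $D^2$ refer to the space variable. The upper and lower semicontinuous envelopes of a bounded function $f$ on $D$ are $f^*$ and $f_*$.

2.1. *The Wiener–Poisson space.* As in [7], $(\Omega,\mathcal F,P)$ is the canonical space of a $d$-dimensional Brownian motion $B$ and an independent Poisson random measure $\mu$ on $[0,T]\times(\mathbb R\setminus\{0\})$. The atomless part of the Lévy measure $\nu$ has infinite mass on $[-1,1]$. Let $\mathbf F^t=(\mathcal F^t_s)$ be the augmented filtration generated by the increments of $B$ and $\mu$ after time $t$, and let $\mathbf F=(\mathcal F_s)=\mathbf F^0$. Note that $\mathcal F^t_T$ is independent of $\mathcal F_t$.

2.2. *Structure equations.* Let $X$ be a square integrable $\mathbf F$-martingale solving (1.2), with $u$ bounded and predictable. We record some consequences, which go back to Émery [10]. Since $\int u^i\,dX^i$ is a martingale,

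$$\langle X^i,X^j\rangle_s=\delta_{ij}s.\tag{2.1}$$

In particular, $X$ a.s. does not jump at a given deterministic time. Taking jumps and continuous parts in (1.2), we find, for $i\ne j$,

$$\Delta X^i\in\{0,u^i\},\quad \Delta X^i\Delta X^j=0,\quad \langle X^{i,c},X^{j,c}\rangle=0,\quad \mathbf 1_{\{u^i\ne0\}}\,d\langle X^{i,c}\rangle=0.\tag{2.2}$$

The last identity holds because $\int u^i\,dX^i=[X^i]_s-s$ has finite variation, so that its continuous martingale part vanishes.

For a constant $u\in\mathbb R^d$ there is an explicit solution $X^u$. The assumption on $\nu$ provides disjoint Borel sets $A_i$ with $\nu(A_i)=(u^i)^{-2}$ for each $i$ such that $u^i\neq0$. Set

$$X^{u,i}_s=B^i_s\quad\text{if }u^i=0,\qquad X^{u,i}_s=u^i\big(\mu([0,s]\times A_i)-s\nu(A_i)\big)\quad\text{if }u^i\ne0.\tag{2.3}$$

In the second case $[X^{u,i}]_s=(u^i)^2\mu([0,s]\times A_i)=s+u^iX^{u,i}_s$. The mixed brackets vanish, so (1.2) holds.

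**3. The stochastic control problem.** Let $\overline U\subset\mathbb R\times\mathbb R^d$ be nonempty and compact, with generic element $a=(\pi,u)$. The following hypotheses of [7] are in force throughout.

(H1) The maps $b:\mathbb R^m\times\overline U\to\mathbb R^m$ and $\sigma:\mathbb R^m\times\overline U\to\mathbb R^{m\times d}$ are uniformly continuous, and Lipschitz in $y$ uniformly in $a$.

(H2) The map $g:\mathbb R^m\to\mathbb R$ is bounded and continuous.

We write $b_a(y)$ and $\sigma_a(y)$ for the coefficients and $\sigma^i_a(y)$ for the columns of $\sigma_a(y)$. Let $K$ be a common Lipschitz constant, for the Euclidean norms on vectors and matrices.

DEFINITION 3.1. The set $\mathcal U(t)$ of controls at time $t$ consists of the triples $\alpha=(\pi,u,X)$ such that:

(i) $(\pi,u)$ is $\mathbf F^t$-predictable with values in $\overline U$;

(ii) $X$ is a square integrable $\mathbf F$-martingale solving (1.2) on $[0,T]$, and $X_s-X_t$ is independent of $\mathcal F_t$ for all $s\ge t$.

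We denote by $\mathcal U_0(t)$ the subset of controls for which $(X_s-X_t)_{s\ge t}$ is $\mathbf F^t$-adapted.

Each $a=(\pi,u)\in\overline U$ defines a *constant control* $(\pi,u,X^u)\in\mathcal U_0(t)$, again denoted by $a$.

For $\alpha\in\mathcal U(t)$ and $\xi\in L^2(\mathcal F_t)$, equation (1.1) with initial value $\xi$ has a unique solution $Y^{t,\xi,\alpha}$. By (2.1), Doob's inequality and Gronwall's lemma give, as in the Brownian case,

$$E\sup_{t\le r\le s}|Y^{t,\xi,\alpha}_r-\xi|^2\le C(s-t)(1+E|\xi|^2),\qquad E|Y_T^{t,\xi,\alpha}-Y_T^{t,\xi',\alpha}|^2\le CE|\xi-\xi'|^2,\tag{3.1}$$

with $C$ independent of $t$ and $\alpha$. Define

$$J(t,y;\alpha)=E[g(Y_T^{t,y,\alpha})],\qquad V(t,y)=\inf_{\alpha\in\mathcal U(t)}J(t,y;\alpha),\qquad W(t,y)=\inf_{\alpha\in\mathcal U_0(t)}J(t,y;\alpha).$$

Here $V$ is the value function of [7], and $W\ge V$ is auxiliary. Both are bounded by $\|g\|_\infty$. By (3.1) and (H2), $J(t,y;\alpha)\to g(y_0)$ uniformly in $\alpha$ as $(t,y)\to(T,y_0)$. Hence

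$$V_*(T,\cdot)=W^*(T,\cdot)=g.\tag{3.2}$$

To describe the generator, put, for $\varphi\in C^{1,2}$, $u\in\mathbb R$, $\xi\in\mathbb R^m$ and any function $f$,

$$Q_{u,\xi}\varphi(t,y)=\int_0^1(1-r)D^2\varphi(t,y+ru\xi)[\xi]\,dr,$$

$$R_{u,\xi}[f,\varphi](t,y)=\frac{f(t,y+u\xi)-f(t,y)-u\,\xi\cdot\nabla\varphi(t,y)}{u^2}\qquad(u\ne0).$$

By Taylor's formula, $Q_{0,\xi}\varphi=\frac12D^2\varphi[\xi]$, and $Q_{u,\xi}\varphi=R_{u,\xi}[\varphi,\varphi]$ for $u\neq0$. The integral form shows that $Q_{u,\xi}\varphi(t,y)$ is jointly continuous in $(u,\xi,t,y)$, including at $u=0$. For $a\in\overline U$ and $z\in\mathbb R^m$ let

$$\mathscr G_{a,z}\varphi=b_a(z)\cdot\nabla\varphi+\sum_{i=1}^dQ_{u^i,\sigma^i_a(z)}\varphi,\qquad \mathscr L_a\varphi(t,y)=\mathscr G_{a,y}\varphi(t,y).$$

Thus $\mathscr L_a$ is the operator of [7], and $\mathscr G_{a,z}$ is the same operator with its coefficients frozen at $z$.

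PROPOSITION 3.2. *Let $\alpha\in\mathcal U(t)$, $Y=Y^{t,y,\alpha}$, $a_\theta=(\pi_\theta,u_\theta)$ and $t\le r\le s\le T$. If $\varphi\in C^{1,2}([r,s]\times\mathbb R^m)$ is bounded with bounded derivatives, then*

$$E\varphi(s,Y_s)-E\varphi(r,Y_r)=E\int_r^s(\partial_t\varphi+\mathscr L_{a_\theta}\varphi)(\theta,Y_\theta)\,d\theta.$$

PROOF. Let $q^i_\theta=Q_{u,\xi}\varphi(\theta,Y_{\theta-})$ with $u=u^i_\theta$ and $\xi=\sigma^i_{a_\theta}(Y_{\theta-})$. By (2.2), the second-order term in Itô's formula is $\sum_i\int q^i\,d\langle X^{i,c}\rangle$, and the jump term is $\sum_i\sum_\theta q^i_\theta(\Delta X^i_\theta)^2$. Their sum is $\sum_i\int q^i\,d[X^i]$. Since $q^i$ is predictable and $|q^i_\theta|\le C(1+|Y_{\theta-}|^2)$, (2.1) shows that this sum has the same expectation as $\sum_i\int q^i_\theta\,d\theta$. The integral with respect to $X$ in Itô's formula is a square integrable martingale. □

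We need only the easy half of dynamic programming, and only for a constant initial control.

PROPOSITION 3.3. *Let $t<s\le T$ and $a\in\overline U$. If $f$ is bounded and continuous and $f\ge W(s,\cdot)$, then $W(t,y)\le Ef(Y_s^{t,y,a})$.*

PROOF. Let $\alpha\in\mathcal U_0(s)$. By (3.1), $J(s,\cdot\,;\alpha)$ is continuous. For deterministic $z$, the process $Y^{s,z,\alpha}$ is $\mathbf F^s$-adapted, hence independent of $\mathcal F_s$. Therefore

$$E[g(Y_T^{s,\xi,\alpha})\mid\mathcal F_s]=J(s,\xi;\alpha)\tag{3.3}$$

for finitely valued $\xi\in L^2(\mathcal F_s)$, and then for all $\xi\in L^2(\mathcal F_s)$ by (3.1).

Fix $\varepsilon>0$. The open sets $\{J(s,\cdot\,;\alpha)<f+\varepsilon\}$, $\alpha\in\mathcal U_0(s)$, cover $\mathbb R^m$. A countable subcover yields a Borel partition $(O_j)$ and controls $\alpha_j=(\pi_j,u_j,X_j)\in\mathcal U_0(s)$ with $J(s,\cdot\,;\alpha_j)<f+\varepsilon$ on $O_j$.

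Put $\xi=Y_s^{t,y,a}$ and $E_j=\{\xi\in O_j\}\in\mathcal F^t_s$. Define $\hat\alpha$ by using $a$ on $[0,s]$ and, on $(s,T]\times E_j$, the pair $(\pi_j,u_j)$ and the increments of $X_j$. The resulting driving process is a square integrable martingale by (2.1). It solves (1.2), because brackets and stochastic integrals after time $s$ can be computed separately on each $E_j$. Its increments after $t$ are $\mathbf F^t$-adapted. Thus $\hat\alpha\in\mathcal U_0(t)$.

On $E_j$ we have $Y_T^{t,y,\hat\alpha}=Y_T^{s,\xi,\alpha_j}$. So (3.3) gives

$$W(t,y)\le J(t,y;\hat\alpha)=\sum_jE[\mathbf 1_{E_j}J(s,\xi;\alpha_j)]\le Ef(\xi)+\varepsilon.\qquad\square$$

**4. Smoothing of subsolutions.** The HJB equation of the problem is

$$-\partial_tV-\inf_{a\in\overline U}\mathscr L_aV=0\quad\text{on }[0,T)\times\mathbb R^m,\qquad V(T,\cdot)=g.\tag{4.1}$$

For $\delta\ge0$ put

$$\mathscr L^\delta_a[f,\varphi](t,y)=\Big(b_a(y)\cdot\nabla\varphi+\sum_{i:|u^i|\le\delta}Q_{u^i,\sigma^i_a(y)}\varphi+\sum_{i:|u^i|>\delta}R_{u^i,\sigma^i_a(y)}[f,\varphi]\Big)(t,y).$$

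The next definition is Definition 5.1 of [7], modeled on [1]. We extend it to semicontinuous functions.

DEFINITION 4.1. A bounded upper (resp. lower) semicontinuous function $v$ on $D$ is a *subsolution* (resp. *supersolution*) of (4.1) if:

(i) $v(T,\cdot)\le g$ (resp. $\ge g$);

(ii) whenever $\varphi\in C^{1,2}(D)$ and $v-\varphi$ has a local maximum (resp. minimum) at $(t,y)$ with $t<T$, we have, for all sufficiently small $\delta>0$,

$$\partial_t\varphi(t,y)+\inf_{a\in\overline U}\mathscr L^\delta_a[v,\varphi](t,y)\ge0\quad(\text{resp. }\le0).$$

A *viscosity solution* is a function that is both a subsolution and a supersolution.

A test function defined only on $[0,t_1]\times\mathbb R^m$ may be used at times $t<t_1$, since it can be cut off in time.

LEMMA 4.2. *For subsolutions, the inequality in* (ii) *is equivalent to*

$$\partial_t\varphi(t,y)+\mathscr L^0_a[v,\varphi](t,y)\ge0\qquad\text{for every }a\in\overline U.\tag{4.2}$$

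PROOF. For fixed $a$, we have $\mathscr L^\delta_a=\mathscr L^0_a$ once $\delta$ is smaller than every nonzero $|u^i|$. So (ii) implies (4.2). Conversely, for small $\delta$, all points $(t,y+u^i\sigma^i_a(y))$ with $a\in\overline U$ and $|u^i|\le\delta$ lie in the neighborhood on which $(t,y)$ maximizes $v-\varphi$. Then $\mathscr L^\delta_a[v,\varphi]\ge\mathscr L^0_a[v,\varphi]$ at $(t,y)$ for all $a$. □

For the rest of this section, fix a subsolution $v$. For $n\ge1$ set

$$\lambda=1+6K^2,\qquad k(t)=ne^{\lambda(T-t)},\qquad c_n=\lambda k(0),$$

$$v_n(t,y)=\max_{x\in\mathbb R^m}\{v(t,x)-k(t)|x-y|^2\}.$$

Every maximizer satisfies $|x-y|^2\le2\|v\|_\infty/n$. Consequently $v_n$ is upper semicontinuous, and Lipschitz in $y$ uniformly in $t$. Also $v\le v_n\le\|v\|_\infty$.

LEMMA 4.3. *Let $\psi\in C^{1,2}([0,t_1]\times\mathbb R^m)$ with $t_1\le T$. Suppose that $v_n-\psi$ attains its maximum over $[0,t_1]\times\mathbb R^m$ at $(t,y)$, with $t<t_1$. Then, for all $a\in\overline U$ and $z\in\mathbb R^m$,*

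$$(\partial_t\psi+\mathscr G_{a,z}\psi)(t,y)\ge-c_n|y-z|^2.$$

PROOF. Let $x$ be a maximizer in the definition of $v_n(t,y)$, and write $k=k(t)$. The function

$$\Phi(s,x',y')=v(s,x')-k(s)|x'-y'|^2-\psi(s,y')$$

is maximal at $(t,x,y)$. It is smooth in $y'$, so

$$p:=\nabla\psi(t,y)=2k(x-y),\qquad A:=D^2\psi(t,y)\ge-2kI.$$

Hence, for each $\xi$, the function $\eta\mapsto A[\eta]+4k|\xi-\eta|^2$ is strictly convex. Its minimizer is $M\xi$, where $M=4k(A+4kI)^{-1}$. Define

$$\Lambda(x')=y+M(x'-x),\qquad \varphi(s,x')=\psi(s,\Lambda(x'))+k(s)|x'-\Lambda(x')|^2.$$

Then $(v-\varphi)(s,x')=\Phi(s,x',\Lambda(x'))$ is maximal at $(t,x)$. At this point,

$$\partial_t\varphi=\partial_t\psi(t,y)-\lambda k|x-y|^2,\qquad\nabla\varphi=M^\top p+(I-M)^\top p=p,$$

and, for all $\xi,\eta\in\mathbb R^m$,

$$D^2\varphi[\xi]=A[M\xi]+2k|\xi-M\xi|^2\le A[\eta]+4k|\xi-\eta|^2.$$

In other words,

$$Q_{0,\xi}\varphi(t,x)\le Q_{0,\eta}\psi(t,y)+2k|\xi-\eta|^2.\tag{4.3}$$

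For a real number $u\ne0$, the inequality $\Phi(t,x+u\xi,y+u\eta)\le\Phi(t,x,y)$ reads

$$v(t,x+u\xi)-v(t,x)\le\psi(t,y+u\eta)-\psi(t,y)+u\,p\cdot(\xi-\eta)+ku^2|\xi-\eta|^2,$$

that is,

$$R_{u,\xi}[v,\varphi](t,x)\le Q_{u,\eta}\psi(t,y)+k|\xi-\eta|^2.\tag{4.4}$$

Now apply (4.2) to $\varphi$ at $(t,x)$. Bound the $i$th term by (4.3) or (4.4), with $\xi=\sigma^i_a(x)$ and $\eta=\sigma^i_a(z)$. Since $p\cdot(b_a(x)-b_a(z))\le2kK|x-y||x-z|$, we obtain

$$0\le(\partial_t\psi+\mathscr G_{a,z}\psi)(t,y)+k\big\{-\lambda|x-y|^2+2K|x-y||x-z|+2K^2|x-z|^2\big\}.$$

The expression in braces is at most $-6K^2|x-y|^2+3K^2|x-z|^2$, and this is at most $6K^2|y-z|^2$. Finally, $6K^2k\le c_n$. □

The operator $\mathscr G_{a,z}$ has constant coefficients. By (2.3), it is the generator of the Lévy process

$$Z_r=r\,b_a(z)+\sigma_a(z)X^u_r,$$

which has moments of all orders.

LEMMA 4.4. *For all $a\in\overline U$, $y,z\in\mathbb R^m$ and $0\le t<t+h\le T$,*

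$$v_n(t,y)\le Ev_n(t+h,y+Z_h)+c_n\int_0^hE|y+Z_r-z|^2\,dr.\tag{4.5}$$

PROOF. Let $t_1=t+h$ and $\varepsilon>0$. Since $v_n(t_1,\cdot)$ is bounded and Lipschitz, there is a smooth $f$ with bounded derivatives such that $v_n(t_1,\cdot)\le f\le v_n(t_1,\cdot)+\varepsilon$. Put $f_\varepsilon(y)=f(y)+\varepsilon|y|^2$ and $\ell(y)=c_n|y-z|^2+\varepsilon$, and define, for $s\in[0,t_1]$,

$$\psi(s,y)=E\Big[f_\varepsilon(y+Z_{t_1-s})+\int_0^{t_1-s}\ell(y+Z_r)\,dr\Big].$$

Differentiation under the expectation and Dynkin's formula for $Z$ show that $\psi\in C^{1,2}$ and $\partial_t\psi+\mathscr G_{a,z}\psi=-\ell$. Moreover, $\psi\to\infty$ as $|y|\to\infty$, uniformly in $s$.

So $v_n-\psi$ attains its maximum over $[0,t_1]\times\mathbb R^m$. By Lemma 4.3, it can do so only at time $t_1$, where $v_n-\psi\le0$. Thus $v_n(t,y)\le\psi(t,y)$, and we let $\varepsilon\to0$. □

We can now state the result on which the rest of the paper depends.

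THEOREM 4.5. *Let $v$ be a subsolution. There are numbers $T_n<T$ and $\theta_n>0$, with $T_n\to T$ and $\theta_n\to0$, and smooth functions $\phi_n$ on $[0,T_n]\times\mathbb R^m$ with bounded derivatives and $|\phi_n|\le\|v\|_\infty$, such that:*

(i) *$\partial_t\phi_n+\mathscr L_a\phi_n\ge-1/n$ for all $a\in\overline U$;*

(ii) *$\phi_n(t,y)\ge v(t,y)-1/n$ whenever $|y|\le n$;*

(iii) *$\phi_n(t,y)\le\sup\{v(s,x):|s-t|+|x-y|\le\theta_n\}$.*

PROOF. Fix $n$ and let $0<\varepsilon<\min(T,1/n)$. Take a smooth probability density $\rho$ with compact support in $(0,\varepsilon)\times\{|e|<\varepsilon\}$, and set

$$T_n=T-\varepsilon,\qquad\phi_n(t,y)=\iint v_n(t+s,y+e)\rho(s,e)\,ds\,de.$$

This function is smooth with bounded derivatives, and $|\phi_n|\le\|v\|_\infty$. It satisfies (iii) with $\theta_n=2/n+(2\|v\|_\infty/n)^{1/2}$.

Fix $a$, $z$ and $t<T_n$. Apply (4.5) at the point $(t+s,z+e)$, keeping the coefficients frozen at $z$, and integrate against $\rho$. For small $h$ this gives

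$$\phi_n(t,z)\le E\phi_n(t+h,z+Z_h)+c_n\int_0^hE(\varepsilon+|Z_r|)^2\,dr.$$

Subtract $\phi_n(t,z)$, divide by $h$ and let $h\to0$. We get

$$(\partial_t\phi_n+\mathscr L_a\phi_n)(t,z)=(\partial_t\phi_n+\mathscr G_{a,z}\phi_n)(t,z)\ge-c_n\varepsilon^2,$$

and this extends to $t=T_n$ by continuity.

Next apply (4.5) with any fixed $a$, with $z=y$, $|y|\le n$, and with $h=s$. Since $v_n$ is Lipschitz in space and $E|Z_r|^2\le Cr(1+|y|^2)$, there is a constant $C_n$, independent of $\varepsilon$, such that

$$v(t,y)\le v_n(t,y)\le v_n(t+s,y+e)+C_n\sqrt\varepsilon$$

on the support of $\rho$. Hence $\phi_n(t,y)\ge v(t,y)-C_n\sqrt\varepsilon$. Choosing $\varepsilon$ small enough gives (i) and (ii). □

REMARK 4.6. The error terms in (4.3) and (4.4) do not depend on $u$, and (4.2) involves one control value at a time. This is why no lower bound on the nonzero jump sizes is needed.

**5. The HJB equation.** We first show that every subsolution lies below the value function.

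PROPOSITION 5.1. *Let $v$ be a subsolution, $\alpha\in\mathcal U(t)$ and $Y=Y^{t,y,\alpha}$. Then $s\mapsto Ev(s,Y_s)$ is nondecreasing on $[t,T]$. In particular, $v\le V$.*

PROOF. Let $t\le r<s\le T$ and $s_n=\min(s,T_n)$. For large $n$, Proposition 3.2 and Theorem 4.5(i) give

$$E\phi_n(r,Y_r)\le E\phi_n(s_n,Y_{s_n})+T/n.$$

Since $Y_{T-}=Y_T$ a.s., we have $Y_{s_n}\to Y_s$ a.s. Apply Fatou's lemma on both sides. On the left use Theorem 4.5(ii), and on the right use Theorem 4.5(iii) and the upper semicontinuity of $v$. This yields $Ev(r,Y_r)\le Ev(s,Y_s)$. In particular, $v(t,y)\le Ev(T,Y_T)\le J(t,y;\alpha)$. □

THEOREM 5.2. *The value function $V$ is the largest subsolution of* (4.1).

PROOF. It suffices to show that $W^*$ is a subsolution. Indeed, Proposition 5.1 then gives $W^*\le V\le W\le W^*$, so that $V=W^*$, and the same proposition gives maximality.

The terminal condition is (3.2). Let $W^*-\varphi$ have a local maximum, equal to $0$, at $(t,y)$ with $t<T$. Fix $a\in\overline U$ and $\varepsilon>0$. There is a function $\tilde\varphi\in C^{1,2}(D)$, constant outside a compact set, such that:

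- $\tilde\varphi\ge W^*$ on $D$, and $\tilde\varphi=\varphi$ near $(t,y)$;
- $\tilde\varphi\le W^*+\varepsilon$ at the $d$ points $(t,y+u^i\sigma^i_a(y))$.

To construct it, use smooth cutoffs to join $\varphi$ near $(t,y)$, the constant $W^*(\zeta)+\varepsilon$ near each of these points $\zeta\ne(t,y)$, and the constant $\|g\|_\infty$ elsewhere.

The function $F=\partial_t\tilde\varphi+\mathscr L_a\tilde\varphi$ is continuous. It is also bounded, as one sees by writing the terms with $u^i\ne0$ as difference quotients.

Choose $(t_n,y_n)\to(t,y)$ with $W(t_n,y_n)\to W^*(t,y)$. Then choose $h_n>0$ with $h_n\to0$ and $(\tilde\varphi-W)(t_n,y_n)=o(h_n)$. Propositions 3.3 and 3.2 give

$$W(t_n,y_n)\le E\tilde\varphi(t_n+h_n,Y^{t_n,y_n,a}_{t_n+h_n})=\tilde\varphi(t_n,y_n)+E\int_{t_n}^{t_n+h_n}F(s,Y^{t_n,y_n,a}_s)\,ds.$$

Subtract $\tilde\varphi(t_n,y_n)$, divide by $h_n$ and use (3.1). In the limit,

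$$0\le F(t,y)\le\partial_t\varphi(t,y)+\mathscr L^0_a[W^*,\varphi](t,y)+\varepsilon\sum_{i:u^i\ne0}(u^i)^{-2}.$$

Letting $\varepsilon\to0$ proves (4.2). □

The Bellman principle follows at once, although we shall not use it.

COROLLARY 5.3. *For $t\le s\le T$, we have $V(t,y)=\inf_{\alpha\in\mathcal U(t)}EV(s,Y_s^{t,y,\alpha})$.*

PROOF. Proposition 5.1 with $v=V$ gives $V(t,y)\le EV(s,Y_s^{t,y,\alpha})\le J(t,y;\alpha)$. Take the infimum over $\alpha$. □

THEOREM 5.4. *The function $w=V_*$ is a supersolution of* (4.1).

PROOF. The terminal condition is (3.2). Let $w-\varphi$ have a local minimum, equal to $0$, at $(t_0,y_0)$ with $t_0<T$. Take a relatively open ball $N\subset D$ centered at $(t_0,y_0)$, at positive distance from $\{t=T\}$, on which $\varphi\le w$. Let $\delta>0$ be any number so small that

$$(t_0,y_0+u^i\sigma^i_a(y_0))\in N\qquad\text{whenever }a\in\overline U\text{ and }|u^i|\le\delta.\tag{5.1}$$

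We may assume that, for some $\kappa>0$,

$$\varphi\le w-\kappa(|t-t_0|^2+|y-y_0|^2)\quad\text{on }N.$$

Indeed, subtracting this quadratic from $\varphi$ changes $\partial_t\varphi+\mathscr L^\delta_a[w,\varphi]$ at $(t_0,y_0)$ by $O(\kappa)$, uniformly in $a$, and we can let $\kappa\to0$ at the end.

Set $V_n=\max(V,\varphi+1/n)$ on $N$ and $V_n=V$ elsewhere. The set $\{V_n>V\}$ is nonempty, because $V_*(t_0,y_0)=\varphi(t_0,y_0)$. It lies within distance $(\kappa n)^{-1/2}$ of $(t_0,y_0)$. So, for large $n$, $V_n$ is bounded, upper semicontinuous and equal to $g$ at time $T$. By Theorem 5.2, it is not a subsolution. By Lemma 4.2, there are $a_n\in\overline U$, a test function $\psi_n$ and a local maximum point $(t_n,y_n)$ of $V_n-\psi_n$, with $t_n<T$, such that

$$(\partial_t\psi_n+\mathscr L^0_{a_n}[V_n,\psi_n])(t_n,y_n)<0.\tag{5.2}$$

If $V_n=V$ at $(t_n,y_n)$, then $V-\psi_n$ has a local maximum there, and (5.2) persists with $V$ in place of $V_n$. This contradicts Theorem 5.2. Hence $V_n(t_n,y_n)=\varphi(t_n,y_n)+1/n$, and $(t_n,y_n)\to(t_0,y_0)$. It follows that $\varphi-\psi_n$ has a local maximum at $(t_n,y_n)$. At this point $\partial_t\varphi\le\partial_t\psi_n$, $\nabla\varphi=\nabla\psi_n$ and $D^2\varphi\le D^2\psi_n$. Therefore

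$$(\partial_t\varphi+\mathscr L^0_{a_n}[V_n,\varphi])(t_n,y_n)<0.\tag{5.3}$$

Pass to a subsequence along which $a_n\to a=(\pi,u)$, and consider the $i$th term of the sum in (5.3).

If $|u^i|>\delta$, use $V_n\ge w$, the lower semicontinuity of $w$ and the convergence $V_n(t_n,y_n)\to w(t_0,y_0)$. The lower limit of the term is at least $R_{u^i,\sigma^i_a(y_0)}[w,\varphi](t_0,y_0)$.

If $|u^i|\le\delta$, then by (5.1) the point $(t_n,y_n+u^i_n\sigma^i_{a_n}(y_n))$ lies in $N$ for large $n$. On $N$ we have $V_n\ge\varphi+1/n$, with equality at $(t_n,y_n)$. So the term is at least $Q_{u^i_n,\sigma^i_{a_n}(y_n)}\varphi(t_n,y_n)$, which converges to $Q_{u^i,\sigma^i_a(y_0)}\varphi(t_0,y_0)$.

Thus (5.3) gives $(\partial_t\varphi+\mathscr L^\delta_a[w,\varphi])(t_0,y_0)\le0$, as required. □

**6. Uniqueness of the viscosity solution.** Since the approximations of Theorem 4.5 are smooth, they can serve directly as test functions for a supersolution.

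PROPOSITION 6.1. *If $v$ is a subsolution and $w$ is a supersolution of* (4.1), *then $v\le w$.*

PROOF. We have $\mathscr L_a|y|^2=2y\cdot b_a(y)+|\sigma_a(y)|^2\le C(1+|y|^2)$, uniformly in $a$. Hence $\chi(t,y)=e^{(C+1)(T-t)}(1+|y|^2)$ satisfies $\partial_t\chi+\mathscr L_a\chi\le-1$.

Fix $\varepsilon>0$. For $n>1/\varepsilon$ put $\varphi_n=\phi_n-\varepsilon\chi$, with $\phi_n$ given by Theorem 4.5. Then

$$\partial_t\varphi_n+\inf_{a\in\overline U}\mathscr L_a\varphi_n\ge\varepsilon-1/n>0.$$

The upper semicontinuous function $\varphi_n-w$ attains its maximum over $[0,T_n]\times\mathbb R^m$. At a maximum point, $\mathscr L^\delta_a[w,\varphi_n]\ge\mathscr L_a\varphi_n$ for all $a$ and $\delta$. Since $w$ is a supersolution, this point must be of the form $(T_n,y_n)$. So, for fixed $(t,y)$ with $t<T$ and for large $n$,

$$v(t,y)-\frac1n-\varepsilon\chi(t,y)-w(t,y)\le\phi_n(T_n,y_n)-w(T_n,y_n)-\varepsilon|y_n|^2.$$

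This inequality shows that $(y_n)$ is bounded. Let $\bar y$ be a limit point. By Theorem 4.5(iii) and the semicontinuity of $v$ and $w$,

$$v(t,y)-w(t,y)-\varepsilon\chi(t,y)\le v(T,\bar y)-w(T,\bar y)\le0.$$

Now let $\varepsilon\to0$. At time $T$ the claim is part of Definition 4.1. □

We arrive at the main result, which contains Theorems 5.2 and 6.2 of [7].

THEOREM 6.2. *Assume* (H1) *and* (H2), *and let $d$, $m$ and the nonempty compact set $\overline U$ be arbitrary. Then the value function $V$ is bounded and continuous, and it is the unique bounded continuous viscosity solution of* (4.1).

PROOF. By Theorems 5.2 and 5.4, $V$ is a subsolution and $V_*$ is a supersolution. Proposition 6.1 gives $V\le V_*$. So $V=V_*$ is continuous and is a viscosity solution. If $\tilde V$ is another bounded continuous viscosity solution, the same proposition gives $\tilde V\le V$ and $V\le\tilde V$. □

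## REFERENCES

[1] BARLES, G., BUCKDAHN, R. and PARDOUX, E. (1997). Backward stochastic differential equations and integral-partial differential equations. *Stochastics Stochastics Rep.* **60** 57–83.

[2] BARLES, G. and IMBERT, C. (2008). Second-order elliptic integro-differential equations: viscosity solutions' theory revisited. *Ann. Inst. H. Poincaré Anal. Non Linéaire* **25** 567–585.

[3] BARLES, G. and JAKOBSEN, E. R. (2002). On the convergence rate of approximation schemes for Hamilton–Jacobi–Bellman equations. *M2AN Math. Model. Numer. Anal.* **36** 33–54.

[4] BAYRAKTAR, E. and SÎRBU, M. (2013). Stochastic Perron's method for Hamilton–Jacobi–Bellman equations. *SIAM J. Control Optim.* **51** 4274–4294.

[5] BOUCHARD, B. and NUTZ, M. (2016). Stochastic target games and dynamic programming via regularized viscosity solutions. *Math. Oper. Res.* **41** 109–124.

[6] BOUCHARD, B. and TOUZI, N. (2011). Weak dynamic programming principle for viscosity solutions. *SIAM J. Control Optim.* **49** 948–962.

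[7] BUCKDAHN, R., MA, J. and RAINER, C. (2008). Stochastic control problems for systems driven by normal martingales. *Ann. Appl. Probab.* **18** 632–663.

[8] CRANDALL, M. G., ISHII, H. and LIONS, P.-L. (1992). User's guide to viscosity solutions of second order partial differential equations. *Bull. Amer. Math. Soc.* **27** 1–67.

[9] DELLA CORTE, S., FUCHS, F., KRAAIJ, R. C. and NENDEL, M. (2024). A comparison principle based on couplings of partial integro-differential operators. arXiv:2410.19566.

[10] ÉMERY, M. (1989). On the Azéma martingales. *Séminaire de Probabilités XXIII. Lecture Notes in Math.* **1372** 66–87. Springer, Berlin.

[11] GOMES, D. A., MITAKE, H. and TRAN, H. V. (2020). The large time profile for Hamilton–Jacobi–Bellman equations. arXiv:2006.04785.

[12] ISHII, H. (1987). Perron's method for Hamilton–Jacobi equations. *Duke Math. J.* **55** 369–384.

[13] ISHII, H. (1995). On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions. *Funkcial. Ekvac.* **38** 101–120.

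[14] JAKOBSEN, E. R. and KARLSEN, K. H. (2006). A "maximum principle for semicontinuous functions" applicable to integro-partial differential equations. *NoDEA Nonlinear Differential Equations Appl.* **13** 137–165.

[15] JENSEN, R., LIONS, P.-L. and SOUGANIDIS, P. E. (1988). A uniqueness result for viscosity solutions of second order fully nonlinear partial differential equations. *Proc. Amer. Math. Soc.* **102** 975–978.

[16] KRYLOV, N. V. (2000). On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients. *Probab. Theory Related Fields* **117** 1–16.

[17] LIONS, P.-L. (1983). Optimal control of diffusion processes and Hamilton–Jacobi–Bellman equations. II. Viscosity solutions and uniqueness. *Comm. Partial Differential Equations* **8** 1229–1276.

[18] PROTTER, P. (2004). *Stochastic Integration and Differential Equations*, 2nd ed. Springer, Berlin.

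[19] ŚWIĘCH, A. (1996). Another approach to the existence of value functions of stochastic differential games. *J. Math. Anal. Appl.* **204** 884–897.
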